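# Almost-linear discretizations of hard-constraint point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many vertices a discrete hard-core model needs in order to reproduce the partition function of a hard-constraint point process, such as the hard-sphere model or the Widom–Rowlinson model, on a region $\mathbb V\subset\mathbb R^d$. Known discretizations use a number of points that is at least quadratic in the volume. For this class of processes, that is unavoidable when all points carry equal weights.

We remove the quadratic barrier by using unequal weights. Suppose that $\mathbb V$ meets $N$ cells of a fixed grid. For all fixed fugacities, we construct in deterministic polynomial time a hard-core model with $N(N/\varepsilon)^{o(1)}$ vertices that achieves relative error $\varepsilon$. If the approximation has to hold on every union of cells, we show for $d\ge2$ that the optimal worst-case number of vertices is $N\exp(\Theta(\log^{d/(d+1)}(N/\varepsilon)))$. The discretization also preserves approximate sampling. Finally, for equal weights, we construct point sets of the optimal size $O(N^2/\varepsilon)$.

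## 1 Introduction

Continuous models of gases and liquids are often studied through discrete substitutes. For particles that may not overlap, the natural substitute is the *hard-core model*. It is given by a graph $G$ with vertex weights $w_v\ge0$. Its partition function is
$$Z_{\rm HC}(G)=\sum_{I\text{ independent}}w^I,\qquad\text{where } w^I=\prod_{v\in I}w_v,$$
and its Gibbs distribution gives $I$ probability $w^I/Z_{\rm HC}(G)$.

The first algorithmic reduction of the hard-sphere model to the hard-core model produced graphs of super-exponential size in the volume [FGKP21]. Friedrich, Göbel, Katzmann, Krejca and Pappik [FGK+21] obtained polynomial size for all hard-constraint point processes on cubes. They state that quadratically many points suffice, prove that their method needs that many, and leave open whether more efficient discretizations exist. Their later reduction by random graphs, which covers general repulsive potentials, is also quadratic [FGK+25].

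In this article, we answer that question. Our contributions are as follows.

- We give a deterministic discretization of almost-linear size. It needs no bound on the fugacities and no convexity of the region.
- We prove a matching lower bound for discretizations that remain accurate on sub-regions. In particular, linear size is impossible for them, even up to polylogarithmic factors.
- For the equal weights of [FGK+21], we construct point sets of optimal size.
- We show how to turn samples of the small discrete model into samples of the point process.

### 1.1 Hard-constraint point processes

A *hard-constraint point process* $(\mathbb V,R,\lambda)$ consists of a bounded measurable region $\mathbb V\subset\mathbb R^d$ of positive volume, a symmetric matrix $R\in\mathbb R_{\ge0}^{q\times q}$, and fugacities $\lambda_1,\dots,\lambda_q>0$. A *particle* is a pair $(x,i)\in\mathbb V\times[q]$. Two particles $(x,i)$ and $(y,j)$ *conflict* if $\|x-y\|<R(i,j)$. A configuration without conflicts is *valid*.

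Let $\nu$ be the Lebesgue measure, and let $\Lambda$ be the measure that equals $\lambda_i\nu$ on $\mathbb V\times\{i\}$. The Gibbs distribution is the Poisson process of intensity $\Lambda$ conditioned on being valid. The partition function is
$$Z=\sum_{k\ge0}\frac1{k!}\,\Lambda^{\otimes k}\big(\text{valid $k$-tuples}\big).$$
The *hard-sphere model* has $q=1$ and $R(1,1)=2r$. The *Widom–Rowlinson model* has $R(i,i)=0$ and $R(i,j)=r_i+r_j$ for $i\ne j$.

Fix $b>0$ and call the cubes $b(z+[0,1)^d)$, $z\in\mathbb Z^d$, *cells*. Let $\mathcal C$ be the set of cells that meet $\mathbb V$ in positive volume, and let $N=|\mathcal C|$. If $\mathbb V$ is a cube of side length at least $b$, then $N=\Theta(\nu(\mathbb V))$. For $S\subseteq\mathcal C$, let $Z(S)$ be the partition function on the part of $\mathbb V$ covered by $S$.

Throughout, $d,q,R,\lambda,b$ are constants, $\varepsilon\in(0,1]$, and
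$$\kappa=1+\ln(N/\varepsilon).$$

### 1.2 Reduction to a discrete hard-core model

The distance of two cells is the $\ell_\infty$-distance of their indices. Conflicting particles lie in cells of distance at most $a=\max\{1,\lceil\max_{i,j}R(i,j)/b\rceil\}$.

**Definition 1.1.** A *cell graph* is a weighted graph $G$ whose vertices are assigned to cells of $\mathcal C$, such that adjacent vertices lie in cells of distance at most $a$. Let $G[S]$ be the subgraph induced by the cells in $S$. We call $G$ *$\varepsilon$-accurate* if
$$|\ln Z_{\rm HC}(G[S])-\ln Z(S)|\le\varepsilon$$
holds for $S=\mathcal C$. We call it *hereditarily $\varepsilon$-accurate* if this holds for all $S\subseteq\mathcal C$.

For a finite set $X\subset\mathbb V$, the cell graph $G_X$ of [FGK+21] has vertex set $X\times[q]$, edges between conflicting particles, and weights $\lambda_i\nu(\mathbb V)/|X|$.

The main technical theorem of [FGK+21] concerns star-convex regions. Suppose that $\mathbb V$ is divided among the points of $X$ into parts of volume $(1\pm\delta)\nu(\mathbb V)/|X|$, each within distance $\alpha$ of its point. The theorem bounds the relative error of $Z_{\rm HC}(G_X)$ by
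$$\exp\Big(O\big(\nu(\mathbb V)^2/|X|+(\delta+\alpha^d)\,\nu(\mathbb V)\big)\Big)-1.\tag{1}$$
For cubes, this would give $O(N^2/\varepsilon)$ grid points. However, (1) is false for $d\ge2$, as we show in Remark 3.2, and the corrected argument gives $O(N^{d+1}/\varepsilon^d)$ points. For a single particle type, $\widetilde O(\nu(\mathbb V)^2/\varepsilon^2)$ random points are known to suffice [FGK+25]. Our main result improves on all of these bounds, including the one claimed in (1).

A *cluster* is a non-empty valid configuration inside a single cell. A *weighted hard-core representation* is a cell graph whose vertices are clusters with positive weights. Two clusters are adjacent if they lie in the same cell or contain conflicting particles. For hard spheres with $b\sqrt d<2r$, every cluster is a single point, so such a representation is exactly a graph $G_X$ with new weights.

**Theorem 1.2.** For every hard-constraint point process and every $\varepsilon\in(0,1]$, a deterministic algorithm computes in time $\mathrm{poly}(N/\varepsilon)$

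(a) an $\varepsilon$-accurate weighted hard-core representation with $\exp(O(\kappa^{1-1/d}))$ vertices per cell, and

(b) a hereditarily $\varepsilon$-accurate weighted hard-core representation with $\exp(O(\kappa^{d/(d+1)}))$ vertices per cell.

Both graphs have $N(N/\varepsilon)^{o(1)}$ vertices and maximum degree $(N/\varepsilon)^{o(1)}$. For $d=1$, the graph in (a) has linear size.

For hard spheres with $b\sqrt d<2r$, the point set in (b) also serves every smaller fugacity $t\lambda$ once its weights are multiplied by $t$. Indeed, each cell holds at most one particle. Both partition functions are therefore averages of their values on a random set $S$ that contains each cell independently with probability $t$.

We briefly outline the proof. We start with a fine grid and thin out one cell at a time. The rest of the system acts on this cell through $L$ surrounding layers, that is, through a product of transfer matrices. Each factor has a Frobenius norm that is bounded independently of the mesh. Hence the $j$-th singular value of the product is at most $e^{O(L^d)}j^{-L/2}$, up to a factor polynomial in $N/\varepsilon$. This requires no decay of correlations. Only a few linear statistics of the weights in the cell therefore matter, and Carathéodory's theorem preserves them with equally few vertices.

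Two of the ingredients come from earlier work. Combining eigenvalue decay with Carathéodory's theorem is a method from kernel quadrature; see Hayakawa, Oberhauser and Lyons [HOL22]. To compute the relevant statistics, we use greedy approximation in Hilbert space, due to Maurey and Jones [Jon92]. Yin and Zhang [YZ26] recently used it to compress sums of products in deterministic counting, and Lemma 4.2 follows their idea.

### 1.3 Tightness

Theorem 1.2(b) is optimal up to the constant in the exponent. This holds already for hard spheres, and even if arbitrary cell graphs and unlimited running time are allowed.

**Theorem 1.3.** Consider the hard-sphere model with $d\ge2$, any $r,\lambda>0$, and $b\sqrt d<2r$. For all sufficiently large $N$ and all $\varepsilon\in[e^{-N},1]$, there is a finite union of cubes $\mathbb V$ with $|\mathcal C|=N$ and $\nu(\mathbb V)\ge b^dN/2$ for which every hereditarily $\varepsilon$-accurate cell graph has $N\exp(\Omega(\kappa^{d/(d+1)}))$ vertices.

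### 1.4 Equal weights

For the unconstrained Poisson process, $G_X$ is $\varepsilon$-accurate only if $|X|=\Omega(\nu(\mathbb V)^2/\varepsilon)$ [FGK+21]. Thus Theorem 1.2 cannot hold with equal weights. Our method attains this lower bound whenever $N=O(\nu(\mathbb V))$. This establishes the quadratic bound stated in [FGK+21], for a different point set and without star-convexity.

**Theorem 1.4.** Let $b\sqrt d$ be smaller than every positive entry of $R$, and let $n\ge\nu(\mathbb V)$ be an integer. A deterministic algorithm computes in time $\mathrm{poly}(N,n/\nu(\mathbb V))$ a set $X\subset\mathbb V$ with $|X|=n$ such that $G_X$ is hereditarily $O(N\nu(\mathbb V)/n)$-accurate.

### 1.5 Sampling via local resampling

As in [FGK+21], sampling requires a model of computation that can draw real random numbers. We assume that we can also draw a uniform point from the intersection of $\mathbb V$ with a grid cube.

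**Theorem 1.5.** Let $G$ be either graph from Theorem 1.2. Given a sample within total-variation distance $\varepsilon'$ of the Gibbs distribution of $G$, we can produce in expected time $\mathrm{poly}(N/\varepsilon)$ a sample within distance $\varepsilon+\varepsilon'$ of the Gibbs distribution of $(\mathbb V,R,\lambda)$.

### 1.6 Discussion and future directions

Our reductions hold at all fugacities, but they do not enlarge the range in which partition functions can be approximated efficiently. For that question, see [JMR22, GJM+26, YZ26].

We do not know whether Theorem 1.2(a) can be improved to $O(N)$ vertices for $d\ge2$. This is purely a question of running time, since one vertex of weight $Z-1$ is accurate. We also do not know whether the lower bound of Theorem 1.3 holds for cubic regions, or whether Theorem 1.2 holds for the Widom–Rowlinson model with single particles in place of clusters.

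## 2 Preliminaries

**Model of computation.** Running times count arithmetic operations and comparisons. The algorithms receive the list $\mathcal C$ and an oracle for $\mathbb V$. Given a cube $F$ of a grid that refines the cells, the oracle returns $\nu(\mathbb V\cap F)$ and, if this is positive, a point of $\mathbb V\cap F$. For cubic regions, such an oracle is trivial to implement.

**The hard-core model.** For a vertex set $U$, we write $w(U)$ for its total weight, $\mathcal I(U)$ for its independent subsets, $\Gamma(U)$ for its neighborhood, and $Z_{\rm HC}(U)$ for the partition function of the induced subgraph. We write $I\sim J$ if no edge joins $I$ and $J$. Deleting vertices does not increase the partition function, and
$$1\le Z_{\rm HC}(U)\le\prod_{v\in U}(1+w_v)\le e^{w(U)},\qquad 0\le\frac{\partial\ln Z_{\rm HC}}{\partial w_v}\le1.\tag{2}$$

For a cell $c$ and $t\ge1$, the *layer* $A_t$ consists of the cells of $\mathcal C$ whose distance from $c$ lies in $((t-1)a,ta]$. We set $A_0=\{c\}$. In a cell graph, edges join only equal or consecutive layers.

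**Linear algebra.** Let $s_1(T)\ge s_2(T)\ge\cdots$ be the singular values of a matrix $T$, and let $\|T\|_F$ be its Frobenius norm. Horn's inequality [HJ91, Theorem 3.3.4] states that
$$\prod_{l\le j}s_l(TT')\le\prod_{l\le j}s_l(T)\,s_l(T').$$
The AM–GM inequality gives $\prod_{l\le j}s_l(T)\le(\|T\|_F/\sqrt j)^j$. Together, these imply
$$s_j(T_0T_1\cdots T_L)\le j^{-(L+1)/2}\prod_{t=0}^L\|T_t\|_F.\tag{3}$$

We use two standard polynomial-time routines.

- *Low-rank approximation.* Given a symmetric matrix and an integer $D$, it finds a matrix of rank at most $D$ whose distance from the given one in operator norm is optimal up to an inverse-polynomial additive error.
- *Carathéodory reduction.* Given a point in a product of closed intervals or half-lines, and $D$ linear forms, it finds a point in the same product with the same values of the forms and with all but at most $D$ coordinates at an endpoint. It repeatedly moves along a kernel vector supported on the remaining coordinates.

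## 3 Discretization on a fine grid

Divide the cells into subcubes of side length $h$. In each subcube $F$ with $\nu(\mathbb V\cap F)>0$, pick a point $x_F\in\mathbb V\cap F$. Let $G_h$ have vertices $(x_F,i)$ of weight $\lambda_i\nu(\mathbb V\cap F)$ and edges between conflicting particles. To *perturb* an independent set of $G_h$, move each of its particles $(x_F,i)$ to an independent uniform point of $\mathbb V\cap F$.

The next lemma is a two-sided version of an estimate used in [FGK+21] for regions that are not star-convex.

**Lemma 3.1.** There is a constant $C$ such that the following holds whenever $\beta:=CNh\le1/2$. The graph $G_h$ is hereditarily $2\beta$-accurate. Moreover, a perturbed sample from its Gibbs distribution is within total-variation distance $\beta$ of the Gibbs distribution of the point process.

*Proof.* Fix $S\subseteq\mathcal C$. Let $Y$ be a Poisson process of intensity $\Lambda$ on the cells of $S$, and let $m$ be its total intensity. Let $E$ be the event that $Y$ is valid. Let $E'$ be the event that moving every particle to the point $x_F$ of its subcube gives distinct particles without conflicts. Then
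$$Z(S)=e^m\Pr[E]\qquad\text{and}\qquad Z_{\rm HC}(G_h[S])=e^m\Pr[E'].$$
Conditioned on $E'$, the process $Y$ is a perturbed sample of $G_h[S]$.

Call two particles $(x,i)$ and $(y,j)$ a *bad pair* if they have the same type and subcube, or if $R(i,j)>0$ and $\big|\|x-y\|-R(i,j)\big|\le2\sqrt d\,h$. The bad partners of a given particle have $\Lambda$-measure $O(h)$. So the bad pairs have $\Lambda^{\otimes2}$-measure at most $\beta$ for a suitable $C$. If $Y$ has no bad pair, then $E$ holds if and only if $E'$ does.

The event $E$ is preserved when particles are removed. By the Mecke equation [LP17, Theorem 4.4],
$$\Pr[E\text{ holds and }Y\text{ has a bad pair}]\le\iint_{\rm bad}\Pr[Y\cup\{p,p'\}\in E]\,d\Lambda(p)\,d\Lambda(p')\le\beta\Pr[E].$$
The same argument applies to $E'$. Hence $\Pr[E\cap E']\ge(1-\beta)\max\{\Pr[E],\Pr[E']\}$, which implies both claims. ∎

**Remark 3.2.** The proof of (1) in [FGK+21] uses $(s-t)^d\nu(\mathbb V)$ for the volume of $s\mathbb V\setminus t\mathbb V$, whereas that volume is $(s^d-t^d)\nu(\mathbb V)$. The correct term in (1) is $\alpha$ rather than $\alpha^d$.

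For a counterexample, take hard spheres with $2r=1$ on $\mathbb V=[0,2)^d$, where $d\ge2$. Let $X=(1-t)(h\mathbb Z^d\cap\mathbb V)$ with $2/h\in\mathbb N$. Assigning each grid cube to its scaled corner gives $\delta=0$ and $\alpha=O(t+h)$. So (1) tends to $O(t^d)$ as $h\to0$.

On the other hand, $G_X$ is the graph $G_h$ for exclusion distance $1/(1-t)$. By Lemma 3.1, $Z_{\rm HC}(G_X)$ tends to the partition function for that distance. The two-particle term alone makes this smaller than $Z$ by $\Omega(t)$, which contradicts (1) for small $t$.

## 4 Almost-linear discretization

### 4.1 Properties of the hard-core model

We first bound the effect of a local change. Let $G$ and $G'$ have vertex sets $U\sqcup B\sqcup W$ and $U'\sqcup B\sqcup W$. Suppose that they agree on $B\cup W$ and that $W$ has no neighbors in $U$ or $U'$. We call this a *replacement* with *interior* $U$ and *collar* $B$. For $J\in\mathcal I(B)$, let $f(J)=Z_{\rm HC}(U\setminus\Gamma(J))$ in $G$, and define $f'(J)$ likewise in $G'$. The *defect* of the replacement is
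$$\Delta=\sum_{J\in\mathcal I(B)}w^J\,|f(J)-f'(J)|.$$

**Lemma 4.1.** We have $|\ln Z_{\rm HC}(G)-\ln Z_{\rm HC}(G')|\le\Delta$. The marginals of the two Gibbs distributions on $B\cup W$ have total-variation distance at most $\Delta$.

*Proof.* The unnormalized marginals give $K\in\mathcal I(B\cup W)$ the weights $w^Kf(K\cap B)$ and $w^Kf'(K\cap B)$. Their $\ell_1$-distance is at most
$$\Delta\cdot Z_{\rm HC}(W)\le\Delta\cdot\min\{Z_{\rm HC}(G),Z_{\rm HC}(G')\}.$$
Their totals are the two partition functions, which gives the first claim. After normalization, the $\ell_1$-distance is at most $2\Delta$, which gives the second. ∎

The next lemma compresses the independent sets of a subgraph into a short list.

**Lemma 4.2.** Let $G$ have vertex set $U\sqcup B$ and total weight at most $\omega$, and let $\zeta>0$. In time $\mathrm{poly}(|U|+|B|,e^\omega,1/\zeta)$, we can compute weights $u(I)\ge0$ for the non-empty $I\in\mathcal I(U)$ with the following properties. At most $T=\lceil(|U|e^\omega/\zeta)^2\rceil$ of them are positive, their sum is at most $e^{w(U)}-1$, and
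$$\sum_{J\subseteq B}w^J\,\Big|\sum_{\emptyset\ne I\in\mathcal I(U)}\big(u(I)-w^I\big)\mathbf 1[I\sim J]\Big|\le\zeta.$$
In particular, for $B=\emptyset$, we obtain $Z_{\rm HC}(G)$ up to additive error $\zeta$.

*Proof.* Enumerate $U$ as $v_1,v_2,\dots$. Let $U_t=\{v_1,\dots,v_t\}$, and let $B_t$ consist of all other vertices of $G$. Give each subset $J\subseteq B_t$ the measure $w^J$. The total measure is $P_t=\prod_{v\in B_t}(1+w_v)$, and $P_0\le e^\omega$. For $I\subseteq U_t$, let $\phi_t(I)$ be the function $J\mapsto\mathbf 1[I\sim J]$. Inner products of these functions are easy to compute:
$$\langle\phi_t(I),\phi_t(I')\rangle=\prod_{v\in B_t\setminus\Gamma(I\cup I')}(1+w_v)\le P_t.$$
Starting from $u_0=0$, we construct weights $u_t$ on the non-empty sets in $\mathcal I(U_t)$. They have support size at most $T$ and sum at most $P_0/P_t-1$. We track the error $E_t=\sum_I(u_t(I)-w^I)\phi_t(I)$.

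First extend $u_{t-1}$ to weights $u'$. Keep all old values, set $u'(\{v_t\})=w_{v_t}$, and set $u'(I\cup\{v_t\})=w_{v_t}u_{t-1}(I)$ for non-empty $I\sim\{v_t\}$. The new sum $s$ is at most $P_0/P_t-1$. The error of $u'$ is
$$E'(J)=E_{t-1}(J)+w_{v_t}\mathbf 1[\{v_t\}\sim J]\,E_{t-1}(J\cup\{v_t\}),$$
so $\|E'\|_1\le\|E_{t-1}\|_1$.

Now let $\bar\phi=s^{-1}\sum_Iu'(I)\phi_t(I)$. Choose sets $I_1,\dots,I_T$ from the support of $u'$ one at a time, each minimizing the $L^2$-norm of the running sum $\sum_l(\phi_t(I_l)-\bar\phi)$. A random choice with law $u'/s$ would increase the squared norm by at most $P_t$ in expectation. Hence the final norm is at most $\sqrt{TP_t}$. Let $u_t$ give weight $s/T$ to each choice. By the Cauchy–Schwarz inequality,
$$\|E_t-E'\|_1\le\sqrt{P_t}\cdot\frac sT\cdot\sqrt{TP_t}\le\frac{P_0}{\sqrt T}.$$
After $|U|$ steps, the error is at most $|U|e^\omega/\sqrt T\le\zeta$. ∎

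The following lemma is the core of the construction. Consider a graph of total weight at most $\omega$ whose vertices are split into sets $B_1,\dots,B_{L+1}$, where $L\ge1$. Suppose that edges join only equal or consecutive sets. Consider also $k$ *probes* $v$, each with a neighborhood $\Gamma(v)\subseteq B_1$. For $J\in\mathcal I(B_{L+1})$, define
$$g(v,J)=Z_{\rm HC}\big((B_1\cup\dots\cup B_L)\setminus(\Gamma(v)\cup\Gamma(J))\big),\qquad Q(v,v')=\sum_Jw^Jg(v,J)\,g(v',J).$$

**Lemma 4.3.** The $k\times k$ matrix $Q$ is positive semidefinite and has the following properties.

(i) Its $j$-th largest eigenvalue is at most $ke^{2\omega}j^{-(L+1)}$.

(ii) For all $\sigma\in\mathbb R^k$, we have $\sum_Jw^J\big|\sum_v\sigma_vg(v,J)\big|\le e^{\omega/2}(\sigma^\top Q\sigma)^{1/2}$.

(iii) Each entry can be computed up to error $\zeta$ in time polynomial in the size of the graph, $e^\omega$ and $1/\zeta$.

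*Proof.* For $I\in\mathcal I(B_1)$, let $T_0(v,I)=\mathbf 1[I\cap\Gamma(v)=\emptyset]\sqrt{w^I}$. For $1\le t\le L$, $I\in\mathcal I(B_t)$ and $I'\in\mathcal I(B_{t+1})$, let
$$T_t(I,I')=\sqrt{w^I}\;\mathbf 1[I\sim I']\,\sqrt{w^{I'}}.$$
The product $T=T_0\cdots T_L$ has entries $g(v,J)\sqrt{w^J}$, so $Q=TT^\top$. By (2), we have $\|T_0\|_F^2\le ke^{w(B_1)}$ and $\|T_t\|_F^2\le e^{w(B_t)+w(B_{t+1})}$. Thus (3) gives (i).

Part (ii) is the Cauchy–Schwarz inequality.

For (iii), take one copy of $B_{L+1}$ and attach two mutually non-adjacent copies of $B_1\cup\dots\cup B_L$. Delete $\Gamma(v)$ from the first copy and $\Gamma(v')$ from the second. This graph has partition function $Q(v,v')$ and total weight at most $2\omega$, so Lemma 4.2 applies. ∎

### 4.2 Proof of Theorem 1.2

Start with $G_h$, where $h=\Theta(\varepsilon/N)$ is chosen so that $\beta\le\varepsilon/4$ in Lemma 3.1. We make two passes over the cells and perform one replacement per cell in each pass. Every replacement will have defect at most $\eta=\varepsilon/(4N)$. In case (b), this will also hold after restriction to any $S\subseteq\mathcal C$. By Lemmas 3.1 and 4.1, the total error is then at most $2\beta+2N\eta\le\varepsilon$.

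At all times, each cell has total weight at most the constant $M=\exp(b^d\sum_i\lambda_i)-1$.

**First pass: turning cells into cliques.** For a cell $c$, apply Lemma 4.2 with $\zeta=\eta$, where $U$ is the vertex set of $c$ and $B$ is that of $A_1$. Here $\omega=O(1)$. Every set $I$ with $u(I)>0$ is a cluster. Replace $U$ by a clique of these clusters with weights $u(I)$, and join each of them to the vertices with which it conflicts.

Then $f'(J)=1+\sum_Iu(I)\mathbf 1[I\sim J]$, so the defect is at most $\eta$. Restricting to a set $S\ni c$ only removes terms from the defect. If $c\notin S$, then nothing changes. After this pass, we have a weighted hard-core representation with $\mathrm{poly}(N/\varepsilon)=e^{O(\kappa)}$ vertices per cell.

**Second pass: thinning the cliques.** Fix a cell $c$ with $k$ vertices, and let $A=A_1\cup\dots\cup A_{L+1}$. We choose $L$ and a family $\mathcal S$ of subsets of $A$ as follows.

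- In case (a), let $L=\lceil\kappa^{1/d}\rceil$ and $\mathcal S=\{A\}$.
- In case (b), let $L=\lceil\kappa^{1/(d+1)}\rceil$, and let $\mathcal S$ consist of all subsets of $A$.

In both cases $|A|=O(L^d)=O(\kappa)$. Therefore $A$ has total weight at most some $\omega=O(\kappa)$, and $|\mathcal S|=e^{O(\kappa)}$.

For $S\in\mathcal S$, apply Lemma 4.3 to the current graph. The probes are the vertices of $c$, and $B_t$ is the vertex set of $A_t\cap S$. Denote the resulting objects by $g_S$ and $Q_S$, and let $Q=\sum_{S\in\mathcal S}Q_S$.

Suppose that we add a vector $\sigma$ to the weights of $c$. This is a replacement whose interior consists of $c$ and $B_1,\dots,B_L$ and whose collar is $B_{L+1}$. Since $c$ is a clique, $f(J)$ is affine in its weights, and
$$f'(J)-f(J)=\sum_v\sigma_vg_S(v,J).$$
By Lemma 4.3(ii), the defect for every $S\in\mathcal S$ is at most
$$e^{\omega/2}(\sigma^\top Q\sigma)^{1/2}.\tag{4}$$

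Choose $\zeta=e^{-C_1\kappa}$ with $C_1$ so large that $4Me^{\omega/2}\sqrt\zeta\le\eta$. Then choose $j=\lceil e^{C_2\kappa/L}\rceil$ with $C_2$ so large that
$$|\mathcal S|\,ke^{2\omega}j^{-(L+1)}\le\zeta.$$
Both $C_1$ and $C_2$ can be taken to be constants, because $1/\eta$, $|\mathcal S|$, $k$ and $e^\omega$ are all $e^{O(\kappa)}$. Truncating each $Q_S$ by Lemma 4.3(i) shows that $Q$ is within $\zeta$, in operator norm, of a matrix of rank at most $D=|\mathcal S|\,j$.

By Lemma 4.3(iii), we can compute $Q$ up to error $\zeta$ in operator norm. Low-rank approximation then yields a matrix $\widehat Q$ of rank at most $D$ with $\|Q-\widehat Q\|\le4\zeta$.

Let $w$ be the weight vector of $c$. Carathéodory reduction gives $w'\ge0$ with the same sum, with $\widehat Qw'=\widehat Qw$, and with at most $D+1$ positive entries. For $\sigma=w'-w$, we have $\|\sigma\|_2\le2M$, and therefore
$$\sigma^\top Q\sigma=\sigma^\top(Q-\widehat Q)\sigma\le16M^2\zeta.$$
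By (4), the defect is at most $\eta$. We adopt the weights $w'$ and delete the vertices of weight zero.

Every step takes time $e^{O(\kappa)}=\mathrm{poly}(N/\varepsilon)$. In case (a), we have $\ln D=O(\kappa/L)=O(\kappa^{1-1/d})$. In case (b), we have $\ln D=O(L^d+\kappa/L)=O(\kappa^{d/(d+1)})$. ∎

## 5 Tightness of the size bound

Rescale so that $2r=1$, and let $\rho$ be a large even integer. We build a region that meets $O(\rho^d)$ cells and stores $2^{\Omega(\rho^d)}$ bits. These bits can be recovered from the partition functions of sub-regions, known to precision $e^{-O(\rho^{d+1})}$. A counting argument then proves Theorem 1.3.

### 5.1 A tree of particles

Define a tree on $\{0,\dots,\rho-1\}^d$ with root $0$. For $z\ne0$, let $i(z)=1$ if $z_1$ is odd. Otherwise, let $i(z)$ be the largest index $i$ with $z_i>0$. The parent of $z$ is $z-e_{i(z)}$. We also set $i(0)=1$.

Every $z$ with $z_1$ odd and $(z_2,\dots,z_d)\ne0$ is a leaf, so there are at least $\rho^d/4$ leaves. Let $s_z$ be the number of descendants of $z$, including $z$. Paths from the root have at most $d\rho$ vertices, so $\sum_zs_z\le d\rho^{d+1}$.

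Now double and subdivide this tree. The resulting tree $\mathcal T$ has a *junction* at $2z$ for every $z$ and a *connector* at $2z-e_{i(z)}$ for every $z\ne0$. Adjacent nodes of $\mathcal T$ have distance $1$, and all other pairs have distance at least $\sqrt2$.

**Lemma 5.1.** We can assign to each node $u$ of $\mathcal T$ a finite family $P_u$ of disjoint cubes of equal volume, within distance $O(1/\rho)$ of $u$, such that the following holds. Here $w_u$ is $\lambda$ times the volume of a cube in $P_u$.

(i) For cubes $p,p'$ of different nodes, either all pairs of their points conflict or none do. We write $p\sim p'$ in the second case. It always applies if the nodes are not adjacent.

(ii) For each child $u'$ of $u$, the sets $\{p\in P_u:p\sim p'\}$ with $p'\in P_{u'}$ form a chain under inclusion. Any two cubes of $P_u$ are separated by one such set, for some child $u'$.

(iii) The root has at least $2^{\rho^d/4}$ cubes, the total volume of all cubes is $o(1)$, and $\sum_u\ln(1/w_u)=O(\rho^{d+1})$.

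*Proof.* We first place points and then thicken them into cubes. Let $\delta=1/(60d^2\rho)$ and $\gamma_z=\delta^2\,16^{-s_z}$. For $\|x\|_\infty\le3\delta$, define
$$\chi_j(x)=1-\sqrt{1-\textstyle\sum_{l\ne j}x_l^2},\qquad\varphi_j(x)=x_j-\chi_j(x),\qquad\psi_j(x)=x_j+\chi_j(x).$$
On this cube, $0\le\chi_j\le9d\delta^2$, and $\chi_j$ is $\frac1{10}$-Lipschitz in the maximum norm. For $|t|\le3\delta$, a direct calculation shows that
$$\begin{aligned}2z+x\text{ conflicts with }2z+(1+t)e_j&\iff t<\varphi_j(x),\\2z+x\text{ conflicts with }2z+(-1+t)e_j&\iff t>\psi_j(x).\end{aligned}\tag{5}$$
In both cases, the distance of the two points differs from $1$ by at least half the distance of $t$ from the threshold.

*Placing the points.* Working from the leaves upwards, we construct sets $Y_z\subset\gamma_z\mathbb Z\cap[-\delta,\delta]$ with $|Y_z|\le2^{s_z}$. Fix $z$ and let $i=i(z)$. If $z+e_j$ is a child of $z$, let $Y_j,\gamma_j,s_j$ be its data. Otherwise, let $Y_j=\{0\}$, $\gamma_j=\delta^2$ and $s_j=0$.

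We claim that for each $y\in\prod_jY_j$ there is a point $x(y)\in[-3\delta,3\delta]^d$ such that
$$|\varphi_j(x(y))-y_j|\le\gamma_j/4\quad\text{for all }j,\tag{6}$$
and such that the values $\psi_i(x(y))$ are distinct multiples of $\gamma_z$.

To see this, fix $y'=(y_j)_{j\ne i}$. For $|t|\le2\delta$, consider the equations $\varphi_i(x)=t$ and $\varphi_j(x)=y_j$ for $j\ne i$. They form the fixed-point equation $x=(y',t)+\chi(x)$ of a contraction of $[-3\delta,3\delta]^d$. Its solution $x_t$ is $\frac{10}9$-Lipschitz in $t$. Hence $\psi_i(x_t)=t+2\chi_i(x_t)$ is continuous and increases with slope at least $1/2$.

This function maps the intervals $[y_i-\gamma_i/4,\,y_i+\gamma_i/4]$, for $y_i\in Y_i$, onto disjoint intervals of length at least $\gamma_i/4$. The number $n'$ of choices of $y'$ satisfies
$$\gamma_i/\gamma_z=16^{1+\sum_{j\ne i}s_j}\ge16n'.$$
So every image interval contains a point $l\gamma_z$ with $l$ in any prescribed residue class modulo $n'$. Using a different residue class for each $y'$ proves the claim.

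Let $\Psi_z$ be the set of values $\psi_i(x(y))$, and let $Y_z=\Psi_z\cup\{\max\Psi_z+\gamma_z\}$. Then $|Y_z|=1+\prod_j|Y_j|\le2^{s_z}$. The largest absolute value in $Y_z$ exceeds that in the sets $Y_j$ by at most $20d\delta^2$. Over at most $d\rho$ levels, it therefore stays below $\delta$.

The junction of $z$ receives the points $2z+x(y)$. For $z\ne0$, its connector receives the points $2z+(-1+t)e_i$ with $t\in\Psi_z+\gamma_z/2$.

*Conflicts.* By (5), conflicts between adjacent nodes are threshold conditions, which gives the chains in (ii). Two values $t<t'$ of a connector are separated by the threshold $t'-\gamma_z/2\in\Psi_z$. Two points $x(y)$ and $x(\tilde y)$ of a junction with $y_j<\tilde y_j$ are separated, by (6), by the value $y_j+\gamma_j/2$ of the connector of $z+e_j$. This proves (ii) for the points.

Every value $t$ of the connector of $z$ is at least $\gamma_z/4$ away from all thresholds of the two adjacent junctions. So the corresponding distances differ from $1$ by at least $\gamma_z/8$.

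*Thickening.* Replace each point of the junction and the connector of $z$ by the cube of side length $\gamma_z/(16d)$ centered at it. Since $\gamma$ decreases towards the root, the distances just considered change by at most $\gamma_z/16$. This proves (i) and (ii). The cubes of one node are disjoint, because their centers are at least $\gamma_z/2$ apart in the maximum norm.

By induction, $\log_2|Y_z|$ is at least the number of leaves below $z$. So the root has at least $2^{\rho^d/4}$ cubes. The total volume is at most $2\rho^d\delta^{2d}=o(1)$. Finally, both nodes of $z$ have $\ln(1/w_u)=O(s_z+\ln\rho)$, which sums to $O(\rho^{d+1})$. ∎

For large $\rho$, each node holds at most one particle and meets at most $2^d$ cells, and no cell meets two nodes. Moreover, $w_u\le1$, and all partition functions on these cubes lie in $[1,2]$.

### 5.2 Reading and counting

Let $o$ be the root of $\mathcal T$. For $A\subseteq P_o$, let $\mathbb V_A$ be the union of the cubes in $A$ and all cubes of the other nodes. For a set $S$ of nodes, let $Z_A(S)$ be the partition function on the part of $\mathbb V_A$ that belongs to $S$.

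**Lemma 5.2.** There is a constant $C$ such that $\theta=e^{-C\rho^{d+1}}$ has the following property. For all $A\ne A'$, some $S$ satisfies $|\ln Z_A(S)-\ln Z_{A'}(S)|\ge\theta$.

*Proof.* Let $u$ be a node and $S$ a set of strict descendants of $u$. For $p\in P_u$, let $f_u^S(p)$ be the partition function on the cubes of $S$ that do not conflict with $p$. Say that a function on $P_u$ has *cost* at most $K$ if it is a linear combination of the functions $f_u^S$ whose coefficients have total absolute value at most $K$.

We show by induction that the indicator function of each $p\in P_u$ has cost at most
$$K_u=\prod_{u'\text{ strict descendant of }u}\frac4{w_{u'}}.$$
A leaf has a single cube, and $f_u^\emptyset=1$. For a child $u'$ of $u$ and a set $S$ of strict descendants of $u'$, we have
$$f_u^{S\cup\{u'\}}(p)-f_u^S(p)=w_{u'}\sum_{p'\in P_{u'}}\mathbf 1[p\sim p']\,f_{u'}^S(p').$$
By induction, each function $p\mapsto\mathbf 1[p\sim p']$ thus has cost at most $2K_{u'}/w_{u'}$, using only sets $S$ in the subtree of $u'$. The same bound holds for the constants $0$ and $1$.

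Group the cubes of $P_u$ into classes according to their conflicts with $P_{u'}$. By the chain property, the indicator of a class is a difference of two of the functions above. So it has cost at most $4K_{u'}/w_{u'}$.

For sets $S,S'$ in the subtrees of different children, we have $f_u^{S\cup S'}=f_u^Sf_u^{S'}$. By the separation property, the indicator of $p$ is the product, over all children, of the indicators of its classes. This completes the induction.

Now consider the linear form $\ell(f)=\sum_{p\in A}f(p)-\sum_{p\in A'}f(p)$. It has absolute value $1$ on the indicator of some cube. Hence $|\ell(f_o^S)|\ge1/K_o$ for some $S$. Since
$$Z_A(S\cup\{o\})-Z_{A'}(S\cup\{o\})=w_o\,\ell(f_o^S),$$
the logarithms differ by at least $w_o/(2K_o)$. This is $e^{-O(\rho^{d+1})}$ by Lemma 5.1(iii). ∎

**Lemma 5.3.** For large $\rho$, there is a set $A$ such that every hereditarily $\theta/4$-accurate cell graph for $\mathbb V_A$ has more than $n=\lfloor2^{\rho^d/12}\rfloor$ vertices.

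*Proof.* Suppose that every $\mathbb V_A$ has such a graph with at most $n$ vertices. Label each vertex by the node to which its cell belongs. All weights are at most $2e^{\theta/4}\le3$. Round them down to multiples of $\theta/(8n)$.

By (2), the rounded labeled graph determines every $\ln Z_A(S)$ up to error $3\theta/8<\theta/2$. By Lemma 5.2, it therefore determines $A$. However, the number of rounded labeled graphs is at most
$$(n+1)\,2^{n^2}\,(2\rho^d)^n\,(24n/\theta+1)^n=2^{O(n^2)},$$
while there are at least $2^{n^3}$ sets $A$. This is a contradiction for large $\rho$. ∎

*Proof of Theorem 1.3.* Let $\rho$ be the largest even integer for which $\theta\ge\sqrt{\varepsilon/N}$. Then $\rho=\Theta(\kappa^{1/(d+1)})$, and $\varepsilon\ge e^{-N}$ gives $\rho^d=o(N)$.

Take $m=\Theta(N/\rho^d)$ copies of the region from Lemma 5.3, translated by vectors in $b\mathbb Z^d$, that together meet at most $N/2$ cells. Place them more than $a$ cells apart from each other. Add full cells far away until exactly $N$ cells are met. For large $N$, we have $m\theta\ge16\varepsilon$, because $\rho^d=o(\sqrt{N/\varepsilon})$.

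Let $G$ be a hereditarily $\varepsilon$-accurate cell graph for this region. Each copy in which $G$ has at most $n$ vertices contains a set of cells $S$ on which $\ln Z_{\rm HC}(G[S])-\ln Z(S)$ exceeds $\theta/4$ in absolute value. Both partition functions factorize over the copies, so these errors add up under unions.

Hence each sign of the error occurs in fewer than $4\varepsilon/\theta\le m/4$ of these copies. At least $m/2$ copies therefore have more than $n$ vertices, and $mn/2=N\exp(\Omega(\rho^d))$. ∎

## 6 Discretization with equal weights

We prove Theorem 1.4 by combining Lemma 4.3 with the iterated rounding of Beck and Fiala [BF81], applied one binary digit at a time as in [LSV86].

Let $\mu=\nu(\mathbb V)/n\le1$. Start with $G_h$, where $h$ is inverse polynomial, $h^d\le\mu$ and $\beta\le\mu/2$. Each point $x=x_F$ has a *mass* $m_x=\nu(\mathbb V\cap F)\le\mu$, and the vertex $(x,i)$ has weight $\lambda_im_x$. Round all masses down to multiples of an inverse-polynomial number $u_0=2^{-t}\mu$, losing total mass at most $\mu$. By (2), this causes error $O(\mu)$.

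We now process the cells one at a time. In each, we move all masses into $\{0,\mu\}$ by adding a vector $\sigma$.

**The defect.** Fix a cell $c$. For $I\in\mathcal I(A_1)$, let $\Xi_m(I)$ be the partition function of the vertices of $c$ that do not conflict with $I$. Set
$$m_i(I)=\sum_{x\in c}m_x\mathbf 1[(x,i)\sim I],$$
and define $\sigma_i(I)$ likewise.

Inside $c$, particles of types $i$ and $j$ conflict if and only if $R(i,j)>0$. As long as the masses lie in $[0,\mu]$ and have sum $O(1)$, it follows that
$$\Xi_m(I)=\Phi\big(m_1(I),\dots,m_q(I)\big)+O(\mu),\qquad\text{where }\Phi(t_1,\dots,t_q)=\sum_K\prod_{i\in K}\Phi_i(t_i).$$
Here $K$ ranges over the sets of types with $R(i,j)=0$ for all distinct $i,j\in K$. We set $\Phi_i(t)=\lambda_it$ if $R(i,i)>0$, and $\Phi_i(t)=e^{\lambda_it}-1$ otherwise. The error term comes from replacing $\prod_x(1+\lambda_im_x)$ by $\exp(\lambda_i\sum_xm_x)$.

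Let $\Xi_m^i(I)$ be defined like $\Xi_m(I)$, but with all types $j$ with $R(i,j)>0$ deleted. The same computation gives $\partial_i\Phi=\lambda_i\Xi_m^i(I)+O(\mu)$. Taylor's theorem now yields
$$\Xi_{m+\sigma}(I)-\Xi_m(I)=\sum_i\lambda_i\,\Xi_m^i(I)\,\sigma_i(I)+O\Big(\sum_i\sigma_i(I)^2+\mu\Big).\tag{7}$$

For each $S\subseteq A_1\cup A_2\cup A_3$ and each type $i$, apply Lemma 4.3 with $L=2$. Take $B_1$, $B_2$ and $B_3$ to be the vertex sets of $\{c\}\cup(A_1\cap S)$, $A_2\cap S$ and $A_3\cap S$. The probes are additional particles of type $i$ at the points $x$ of $c$. Let $Q$ be the sum of the resulting $O(1)$ matrices. Also let
$$H(x,x')=\sum_i\sum_{I\in\mathcal I(A_1)}w^I\,\mathbf 1[(x,i)\sim I]\,\mathbf 1[(x',i)\sim I].$$
Both matrices are positive semidefinite, have entries $O(1)$, and can be approximated by Lemmas 4.2 and 4.3. Write $\|\sigma\|_Q=(\sigma^\top Q\sigma)^{1/2}$, and similarly for $H$.

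Sum (7) over the weighted configurations on $A_1\cap S$ and $A_2\cap S$ that are compatible with $J\in\mathcal I(B_3)$. The linear term for type $i$ becomes $\lambda_i\sum_x\sigma_xg(x,J)$, with $g$ as in Lemma 4.3. By part (ii) of that lemma, the defect for every $S$ is
$$O\big(\|\sigma\|_Q+\|\sigma\|_H^2+\mu\big).\tag{8}$$

**Choosing signs.** We claim that for any $k_0$ points of $c$, we can find signs $s\in\{\pm1\}^{k_0}$ with
$$\|s\|_Q=O(1),\qquad\|s\|_H=O(\sqrt{k_0}),\qquad\textstyle\sum_xs_x=O(1).$$
Start at $0\in[-1,1]^{k_0}$. Suppose that $k\ge16$ coordinates still lie in $(-1,1)$, and restrict both matrices to them. The $j$-th eigenvalue of $Q$ is then $O(kj^{-3})$ by Lemma 4.3(i). That of $H$ is $O(k/j)$, since its trace is $O(k)$. So we can compute approximations of rank $\lfloor k/8\rfloor$ with errors $O(k^{-2})$ and $O(1)$, respectively.

Apply Carathéodory reduction to these $k$ coordinates, preserving their sum and their images under both approximations. At most $k/4+1\le k/2$ coordinates remain in $(-1,1)$. The step $\xi$ has $\|\xi\|_2^2\le4k$, so $\|\xi\|_Q=O(k^{-1/2})$ and $\|\xi\|_H=O(k^{1/2})$. Repeat until fewer than $16$ coordinates remain, and round those arbitrarily. Summing the geometric series proves the claim.

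**Rounding the masses.** For $u=u_0,2u_0,\dots,\mu/2$, consider the points of $c$ whose mass is an odd multiple of $u$. There are $O(1/u)$ of them. Choose signs $s$ for them as above, and add $us$ to their masses. All masses stay in $[0,\mu]$ and become multiples of $2u$.

At the end, all masses lie in $\{0,\mu\}$. The total change satisfies $\|\sigma\|_Q=O(\mu)$, $\|\sigma\|_H=O(\sqrt\mu)$ and $\sum_x\sigma_x=O(\mu)$. By (8), the defect is $O(\mu)$.

After all cells are processed, the error is $O(N\mu)$ for every $S$ by Lemma 4.1, and $n\pm O(N)$ points have mass $\mu$. Since $h^d\le\mu$, there are at least $n$ points $x_F$. We add or remove $O(N)$ of them to obtain exactly $n$, which by (2) causes a further error of $O(N\mu)$. The resulting graph is $G_X$. ∎

## 7 Sampling via local resampling

*Proof of Theorem 1.5.* We undo the $2N$ replacements of Section 4.2 in reverse order. To undo a replacement of $G$ by $G'$, keep the current independent set on $B\cup W$ and discard its part in $U'$. Then sample the part in $U$ from the Gibbs distribution of $G$, conditioned on the part that was kept.

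This conditional distribution is exact. By Lemma 4.1, the step therefore increases the total-variation error by at most $\eta$.

We implement the step by rejection sampling. Include each vertex $v\in U$ without an occupied neighbor in $B$ independently with probability $w_v/(1+w_v)$, and accept if the result is independent. The empty set is always accepted. So the acceptance probability is at least $e^{-w(U)}=e^{-O(\kappa)}$, and the expected time is $\mathrm{poly}(N/\varepsilon)$.

We arrive at an independent set of $G_h$, which we perturb as in [FGK+21]. By Lemma 3.1, the total error is at most $\varepsilon'+2N\eta+\beta\le\varepsilon'+\varepsilon$. ∎
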